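\documentclass[10pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newenvironment{dem}{\noindent\textit{Proof:} }{\hfill$\square$\medskip}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}

\begin{document}

\title{\normalsize\sc Faces of Bruhat Intervals and Multiplicative Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Every Bruhat interval $[u,w]$ in a Coxeter group determines a polyhedral cone. We show that each face of this cone cuts out a subinterval $[u,v]$, and that the Kazhdan-Lusztig polynomials then satisfy $P_{u,w}-P_{u,v}P_{v,w}\in\N[q]$. Every atom $v$ arises in this way, so the result contains the monotonicity theorem. It also applies whenever the polynomials $R_{u,w}$ and $R_{u,v}R_{v,w}$ agree in their two highest coefficients.
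\end{abstract}

\section{Introduction}

Kazhdan and Lusztig \cite{kl} attached a polynomial $P_{u,w}\in\Z[q]$ to each pair of elements of a Coxeter group $W$. For Weyl groups, these KL-polynomials record the local intersection cohomology of Schubert varieties. For general $W$ there are no such varieties, and the nonnegativity of the coefficients was only settled when Elias and Williamson \cite{ew} proved Soergel's conjecture.

\medskip
The coefficients also grow as the first index descends in the Bruhat order:
\begin{equation}\label{mono}
P_{u,w}-P_{v,w}\in\N[q]\qquad\text{for all }u\le v\le w.
\end{equation}
This is due to Irving \cite{ir} for finite Weyl groups, to Braden and MacPherson \cite{bm2} for finite and affine Weyl groups, and to Plaza \cite{pl} for all Coxeter groups. Monotonicity theorems for parabolic and inverse KL-polynomials were later obtained in \cite{lw} and \cite{ba}.

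\medskip
The toric $g$-polynomials of polytopes satisfy a stronger, multiplicative inequality, which was conjectured by Kalai and proved for rational polytopes in \cite{bm1}. Its analogue for KL-polynomials would be
\begin{equation}\label{kalai}
P_{u,w}-P_{u,v}P_{v,w}\in\N[q].
\end{equation}
This cannot hold for every triple. In $S_4$, for $u=e$, $v=3412$ and $w=4321$, the left side is $-q$. Gao and Gui \cite{gg} recently proved (\ref{kalai}) when $[u,w]$ is a lattice, by showing that such an interval is the face lattice of a polytope (for finite Weyl groups, polytopality is due to \cite{bgs}). The case where $[u,v]$ is the part of $[u,w]$ lying in a standard parabolic coset goes back to Billey and Braden \cite{bibr} for Weyl groups; see also \cite{gh,xz}. For Weyl groups, Braden's hyperbolic localization \cite{br} applies more generally to subintervals cut out by a cocharacter of the maximal torus.

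\medskip
In this paper we prove one theorem, valid for every interval of every Coxeter group, that contains (\ref{mono}) and these cases of (\ref{kalai}). The role of a cocharacter is played by a \emph{local form}. This is a real function on the edges of the Bruhat graph of $[u,w]$, defined in Section \ref{sec forms}, that is linear in the root labels on each dihedral coset but need not be linear globally. Local forms make up a vector space of dimension $d_{u,w}$, where
\[
R_{u,w}=q^{\,l(w)-l(u)}-d_{u,w}\,q^{\,l(w)-l(u)-1}+\cdots
\]
is the $R$-polynomial. This dimension can exceed the rank of $W$. For instance, it is $4$ for the interval $[1324,4231]$ of $S_4$. The space was studied in \cite{dy3,pa,gg}, and $d_{u,w}$ depends only on the poset $[u,w]$ by \cite{bgl}.

\begin{teo}\label{main}
Let $W$ be any Coxeter group and let $u\le w$. Let $\lambda$ be a local form on $[u,w]$ that is nonnegative on the edges starting at $u$. Then the elements $x\in[u,w]$ such that $\lambda$ vanishes on $[u,x]$ form an interval $[u,v]$. Moreover, there are polynomials $\gamma_y\in\N[q]$, with $\gamma_v=P_{v,w}$, such that
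\begin{equation}\label{expansion}
P_{x,w}=\sum_{y\in[u,v]}P_{x,y}\,\gamma_y\qquad\text{for all }x\in[u,v].
\end{equation}
In particular, $P_{u,w}-P_{u,v}P_{v,w}\in\N[q]$.
\end{teo}

The forms allowed in the theorem make up a polyhedral cone of dimension $d_{u,w}$, dual to the cone that Gao and Gui use for lattices. We call the resulting elements $v$ the \emph{faces} of $[u,w]$. The $\gamma_y$ are analogues of the relative $g$-polynomials of \cite{bm1}. Faces can often be recognized without constructing $\lambda$.

\begin{cor}\label{criteria}
Let $u\le v\le w$. In each of the following cases $v$ is a face of $[u,w]$, and hence {\rm(\ref{kalai})} holds.
\begin{description}
\item[\rm(a)] $l(v)=l(u)+1$.
\item[\rm(b)] $d_{u,w}=d_{u,v}+d_{v,w}$.
\item[\rm(c)] $[u,v]$ is the intersection of $[u,w]$ with $W_Ju$ or with $uW_J$, for a standard parabolic subgroup $W_J$.
\end{description}
\end{cor}

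Case (a), applied along a maximal chain, gives (\ref{mono}). In a lattice interval one has $R_{x,y}=(q-1)^{l(y)-l(x)}$ for all $x\le y$ \cite[Theorem 6.3]{bre}, so case (b) contains the inequality of Gao and Gui. Note that (b) asks for a single numerical equality, in an interval that may be far from a lattice.

\medskip
We also prove a necessary condition. If the expansion (\ref{expansion}) is nonnegative with $w$ replaced by any $z\in[u,w]$, then $v$ has a meet with every such $z$. When $u=e$, or when $[u,w]$ is a lattice, this condition is equivalent to $v$ being a face. We have not been able to decide whether it is sufficient for nonnegativity in general.

\medskip
The proof shows that the Braden-MacPherson sheaf of $w$, restricted to a face, is a direct sum of Braden-MacPherson sheaves. This reduces to the freeness of a certain submodule of each stalk. For a globally linear form, freeness comes from a twisted support filtration of the kind introduced by Gobet \cite{go}. A local form lives only on $[u,w]$ and gives us no such filtration of the Soergel bimodule. It does, however, look linear after localization at any prime of height two, and it extends along simple reflections. These two facts allow an induction on Bott-Samelson bimodules, in which a depth argument takes the place of the filtration.

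\medskip
The paper is organized as follows. Section \ref{sec graphs} collects facts about Bruhat graphs, and Section \ref{sec forms} develops local forms. In Section \ref{sec bimodules} we recall sheaves and Soergel bimodules and prove the freeness theorem. Section \ref{sec main} contains the proofs of Theorem \ref{main} and Corollary \ref{criteria}, and the necessary condition.

\section{Bruhat graphs}\label{sec graphs}

In this section we fix notation and prove a lemma about edges. Our general reference is \cite{bb}.

\subsection{Roots and edges}
Let $(W,S)$ be a Coxeter system with length function $l$. An interval involves only finitely many generators, so we assume that $S$ is finite. Let $\h$ be the reflection-faithful real representation of \cite[Proposition 2.1]{so}, and put $V=\h^*$. The simple roots $\alpha_s\in V$ are linearly independent, and so are the simple coroots $\alpha_s^\vee\in\h$. We regard elements of $\h$ as linear forms on $V$, and fix $\rho\in\h$ with $\rho(\alpha_s)=1$ for all $s\in S$. Let $\Phi^+$ be the set of positive roots. Distinct positive roots are not proportional, and neither are their coroots.

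\medskip
The \emph{Bruhat graph} has an edge $E:x\to y$ whenever $y=s_\alpha x$ with $\alpha\in\Phi^+$ and $l(y)>l(x)$. We call $\alpha_E=\alpha$ the \emph{label} of $E$, and put $\tau_E=x^{-1}\alpha_E\in\Phi^+$. The edges starting at $x$ have the labels in
\[
U(x)=\Phi^+\cap x\Phi^+ .
\]
A subset of $W$ is always given the induced graph.

For $s\in S$, an edge joining some $x$ to $xs$ is called an \emph{$s$-edge}. If $E:x\to y$ is not an $s$-edge, then $Es:xs\to ys$ is an edge with the same label, and $\tau_{Es}=s\tau_E$. By the lifting property, the maps $x\mapsto\min(x,xs)$ and $x\mapsto\max(x,xs)$ preserve the Bruhat order. In particular, if $xs>x$ and $ws<w$, then $[x,w]$ is stable under right multiplication by $s$.

\subsection{Dihedral cosets}
Let $\Pi\subset V$ be a plane spanned by two roots. The reflections in the roots of $\Pi$ generate a dihedral group $W_\Pi$. By \cite{dy1}, each coset $D=W_\Pi x$ is isomorphic, as a labelled directed graph, to the Bruhat graph of $W_\Pi$. We call $D$ a \emph{dihedral coset}. The \emph{level} of an element of $D$ is the length of the corresponding element of $W_\Pi$. The following facts are read off from dihedral groups.
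\begin{description}
\item[\rm(D1)] Every level has two elements, except for the lowest and, if $D$ is finite, the highest. There is an edge $x\to y$ in $D$ exactly when the level of $y$ exceeds that of $x$ by an odd number.
\item[\rm(D2)] For $x\in D$, the labels of the edges from $x$ to the next level are the extremal rays of the cone spanned by $U(x)\cap\Pi$. Every other element of $U(x)\cap\Pi$ is a combination of these two labels with strictly positive coefficients.
\end{description}

Part (a) of the next lemma expresses Dyer's observation that covers give extremal roots \cite{dy2}.

\begin{lem}\label{cover}
Let $E:x\to y$ be an edge with label $\beta$.
\begin{description}
\item[\rm(a)] If $l(y)=l(x)+1$, there is $\mu\in\h$ that vanishes on $\beta$ and is positive on $U(y)$ and on $U(x)\setminus\{\beta\}$.
\item[\rm(b)] Otherwise, $E$ lies in a dihedral coset in which it raises the level by at least three.
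\end{description}
\end{lem}

\begin{dem}
Let $N=\{\gamma\in\Phi^+\mid s_\beta\gamma\notin\Phi^+\}$. Counting inversions gives
\[
l(y)-l(x)=|N\cap U(x)|-|N\setminus U(x)|.
\]
The set $N\setminus\{\beta\}$ splits into pairs $\{\gamma,-s_\beta\gamma\}$, and the sum of each pair is a positive multiple of $\beta$. As $\beta\in U(x)$, each pair meets $U(x)$. Thus $l(y)=l(x)+1$ if and only if no pair is contained in $U(x)$. If some pair is contained in $U(x)$, then (D2), applied to the plane that it spans, gives (b).

For (a), note that $\rho$ and $y\rho$ are both positive on $U(y)$ and have opposite signs on $\beta$. Hence some positive combination $\mu$ of them vanishes on $\beta$ and is positive on $U(y)$. Let $\gamma\in U(x)\setminus\{\beta\}$. If $\gamma\notin N$, then $s_\beta\gamma\in U(y)$, so $\mu(\gamma)=\mu(s_\beta\gamma)>0$. If $\gamma\in N$, then $-s_\beta\gamma\notin U(x)$, which says that $\gamma\in U(y)$.
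\end{dem}

\section{Local forms}\label{sec forms}

In this section we define local forms and establish the properties that make them behave like linear forms.

\begin{defi}\label{def form}
A \emph{local form} on an interval $X=[u,w]$ is a real function $\lambda$ on the edges of $X$ for which there is a map $F:X\to\h$ with
\[
F(y)-F(x)=\lambda(E)\,\tau_E^\vee\qquad\text{for every edge }E:x\to y\text{ of }X.
\]
We call $F$ a \emph{potential} of $\lambda$, and write $L(u,w)$ for the space of local forms.
\end{defi}

Every $\mu\in\h$ gives a local form $E\mapsto\mu(\alpha_E)$, with potential $x\mapsto-x^{-1}\mu$. We denote it again by $\mu$ and call it \emph{linear}.

\begin{lem}\label{basic}
Let $\lambda$ be a local form on $X$.
\begin{description}
\item[\rm(a)] If $\lambda$ vanishes along a maximal chain of $X$, then $\lambda=0$.
\item[\rm(b)] For each dihedral coset $D$, the form $\lambda$ agrees on $D\cap X$ with a linear form.
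\end{description}
\end{lem}

\begin{dem}
Two edges at a vertex $z$ have independent coroots $\tau^\vee$. Therefore:
\begin{quote}
$(*)$ if a potential $F$ takes the same value at two neighbours of $z$, then it takes that value at $z$.
\end{quote}
Bruhat intervals are shellable \cite[Section 2.7]{bb}, so any two maximal chains are connected by steps that change one element. Together with $(*)$, this proves (a).

By (D1), the graph on $D\cap X$ is complete bipartite. If it has at most two edges, their labels are independent and (b) is clear. Otherwise both parts have at least two vertices. Indeed, if one part has three, then two of them lie on different levels, and $X$ contains both elements of a level between them. Subtract a linear form so that $\lambda$ vanishes on two adjacent edges. Applying $(*)$ first to one part and then to the other shows that $F$ is constant on $D\cap X$.
\end{dem}

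\begin{lem}\label{extension}
Let $s\in S$ and $X=[x,w]$, where $xs>x$ and $ws<w$.
\begin{description}
\item[\rm(a)] If $\lambda\in L(x,w)$, then $\lambda(Es)=\lambda(E)$ for every edge $E$ of $X$ that is not an $s$-edge.
\item[\rm(b)] The restriction maps from $L(x,w)$ to $L(xs,w)$ and to $L(x,ws)$ are surjective. Their kernels have dimension $0$ if $xs\le ws$, and dimension $1$ otherwise.
\end{description}
\end{lem}

\begin{dem}
Let $Y$ be one of $X$, $[xs,w]$ and $[x,ws]$, and let $\lambda$ be a local form on $Y$ with potential $F$. For $y\in Y^\circ=Y\cap Ys$ we can write
\begin{equation}\label{equivariant}
F(ys)=sF(y)+c(y)\,\alpha_s^\vee
\end{equation}
with $c(y)\in\R$. Applying $s$ gives $c(ys)=c(y)$. If $E:y\to z$ is an edge of $Y^\circ$ that is not an $s$-edge, then
\[
(c(z)-c(y))\,\alpha_s^\vee=(\lambda(Es)-\lambda(E))\,s\tau_E^\vee .
\]
The two coroots are independent, so both sides vanish. For $Y=X$ this proves (a). The set $Y^\circ$ is an upper or a lower set of $X$, so it is connected, and hence $c$ is constant on it. For $Y\ne X$, the set $Y^\circ$ is nonempty exactly when $xs\le ws$.

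We have $X=Y\cup Ys$. Thus $F$ has a unique extension to $X$ that satisfies (\ref{equivariant}) everywhere with the constant $c$. If $Y^\circ$ is empty, we may choose $c$ freely. If $E$ is an edge of $X$ that is not an $s$-edge, then $E$ or $Es$ lies in $Y$. It follows that the extension is the potential of a local form on $X$. By the case $Y=X$, every extension of $\lambda$ arises in this way, and different values of $c$ give different values on the $s$-edges. This proves (b).
\end{dem}

We recover a formula of Dyer \cite{dy3}.

\begin{cor}\label{dimension}
We have $\dim L(u,w)=d_{u,w}$.
\end{cor}

\begin{dem}
Both sides vanish if $u=w$. Otherwise choose $s$ with $ws<w$. If $us<u$, then $R_{u,w}=R_{us,ws}$, so $d_{u,w}=d_{us,ws}$. If $us>u$, then $R_{u,w}=(q-1)R_{u,ws}+qR_{us,ws}$, so $d_{u,w}-d_{u,ws}$ is $0$ if $us\le ws$ and $1$ otherwise. By Lemma \ref{extension}(b), $\dim L(u,w)$ obeys the same recursion.
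\end{dem}

We say that $\lambda$ is \emph{nonnegative at $x$} if it is nonnegative on all edges of the interval that start at $x$. For $\lambda\in L(u,w)$ put
\[
I_\lambda=\{x\in[u,w]\mid \lambda\text{ vanishes on }[u,x]\}.
\]
This is a lower set of $[u,w]$ that contains $u$.

\begin{pro}\label{signs}
Let $\lambda\in L(u,w)$ be nonnegative at $u$, and let $E:x\to z$ be an edge of $[u,w]$ with $x\in I_\lambda$. Then $\lambda(E)\ge0$, with equality if and only if $z\in I_\lambda$.
\end{pro}

\begin{dem}
We prove the inequality by induction on $l(x)$. If $x\ne u$, choose $x'\ge u$ covered by $x$. Let $\beta$ be the label of $x'\to x$, and let $\mu$ be given by Lemma \ref{cover}(a) for this edge. Consider the dihedral coset $D$ containing $x'$, $x$ and $z$. By (D1), it has a second element $b$ on the level of $x$, and $x'\to b\to z$. On $D\cap[u,w]$ the form $\lambda$ is linear and vanishes on $\beta$, so it equals $c\mu$ for some $c\in\R$. Now $\mu$ is positive on $x'\to b$ and on $E$. By induction $c\ge0$, and so $\lambda(E)\ge0$.

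If $z\in I_\lambda$, then clearly $\lambda(E)=0$. We prove the converse by induction on $l(z)-l(x)$. If this difference is $1$, apply Lemma \ref{basic}(a) to $[u,z]$. Otherwise take $D$ as in Lemma \ref{cover}(b). The two edges from $x$ to the next level of $D$ lie in $[x,z]$, and $\lambda$ is nonnegative on them. Since $\lambda(E)=0$, (D2) and Lemma \ref{basic}(b) force $\lambda$ to vanish on both, and hence on all of $D\cap[u,w]$. So $x$ is joined to $z$ by a directed path of shorter edges on which $\lambda$ vanishes, and the inductive hypothesis applies to these edges in turn.
\end{dem}

\section{Sheaves and Soergel bimodules}\label{sec bimodules}

In this section we prove the freeness theorem on which the main result rests.

\subsection{Braden-MacPherson sheaves}
Let $R$ be the symmetric algebra of $V$, graded with $V$ in degree one, and let $Q$ be its field of fractions. A \emph{sheaf} $\F$ on a subset $X\subset W$ consists of:
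\begin{itemize}
\item a graded free $R$-module $\F^x$ of finite rank for each $x\in X$, zero for all but finitely many $x$;
\item for each edge $E:x\to y$ of $X$, a degree-preserving map from $\F^x$ to $\F^E:=\F^y/\alpha_E\F^y$.
\end{itemize}
A \emph{section} over $Y\subset X$ is a family $(m^x)_{x\in Y}$ such that $m^x$ and $m^y$ have the same image in $\F^E$ for each edge $E:x\to y$ of $Y$. We denote by
\[
\F^{\delta x}\subset\bigoplus_{E:x\to y}\F^E
\]
the image of the module of sections over $\{y\in X\mid y>x\}$.

The \emph{Braden-MacPherson sheaf} $\B_w$ on $W$ is defined recursively \cite{bm2}. Its stalk is $R$ at $w$ and is zero outside $[e,w]$. For $x<w$, the map from $\B_w^x$ to $\bigoplus_{E:x\to y}\B_w^E$ is a minimal graded free cover of $\B_w^{\delta x}$.

The \emph{Bott-Samelson bimodule} of a word $(s_1,\dots,s_k)$ is $R\otimes_{R^{s_1}}R\cdots\otimes_{R^{s_k}}R$. We use the following results of Soergel \cite{so}, Fiebig \cite{fi}, and Elias and Williamson \cite{ew}.

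\begin{teo}\label{known}
\begin{description}
\item[\rm(a)] Every section of $\B_w$ over an upper set of $W$ extends to a global section.
\item[\rm(b)] Let $f\in R$ act on the right of the stalk at $x$ by $x(f)$. Then the global sections of $\B_w$ form the indecomposable Soergel bimodule $B_w$, up to shift. The Bott-Samelson bimodule of a reduced word for $w$ is the direct sum of $B_w$ and of shifts of bimodules $B_y$ with $y<w$. Every Bott-Samelson bimodule is a direct sum of shifts of bimodules $B_y$.
\item[\rm(c)] The graded rank of $\B_w^x$ is $P_{x,w}$.
\end{description}
\end{teo}

Thus a Bott-Samelson bimodule $B$, like $B_w$, is the module of global sections of a sheaf. We write $B^x$ and $B^E$ for its stalks and edge modules. The stalk $B^x$ is the image of $B$ in the summand of $Q\otimes_RB$ on which $R$ acts from the right through $x$. For an edge $E:x\to y$, the surjection $B\to B^y\to B^E$ factors through $B^x$. Hence both stalks surject onto $B^E$.

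Let $\p$ be a prime ideal of $R$. Then $B^E_\p=0$ unless $\alpha_E\in\p$. So localizing at $\p$ amounts to deleting all edges with label outside $\p$. The roots in $\p$ span a space whose dimension is at most the height of $\p$.

\begin{defi}
For $x\in W$ and $A\subset\Phi^+$, let $K_B(x,A)$ be the set of elements of $B^x$ that map to zero in $B^E$ for every edge $E$ that starts or ends at $x$ and has its label in $A$.
\end{defi}

These modules have three elementary properties.
\begin{description}
\item[\rm(K1)] $K_B(x,A)$ is reflexive. Indeed, it is the kernel of a map from a free module to a module whose associated primes have height one. In particular, it is the intersection of its localizations at primes of height one.
\item[\rm(K2)] Labels of edges with $B^E=0$ can be removed from $A$. After localization at $\p$, so can labels outside $\p$.
\item[\rm(K3)] If $\beta\notin A$ is the label of an edge ending at $x$, then $K_B(x,A\cup\{\beta\})=\beta K_B(x,A)$. This holds because $\beta$ is not a zero divisor on the other edge modules at $x$.
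\end{description}

\begin{lem}\label{depth}
Let $0\to K\to N\to M$ be an exact sequence of finitely generated $R$-modules. Suppose that $K$ is free, that $N$ is reflexive, and that the associated primes of $M$ have height at most one. If $N_\p\to M_\p$ is surjective for all primes of height at most two, then $N\to M$ is surjective.
\end{lem}

\begin{dem}
Otherwise, localize at a minimal prime of the support of the cokernel $C$. This prime has height at least three. Then $K$, $N$ and $M$ have depth at least $3$, $2$ and $1$, respectively. Hence $N/K$ has depth at least $2$, and $C$ has depth at least $1$. But $C$ is nonzero and of finite length, a contradiction.
\end{dem}

\subsection{Linear forms}
Let $B$ be a Bott-Samelson bimodule, let $s\in S$, and put
\[
B'=B\otimes_{R^s}R=(B\otimes1)\oplus(B\otimes\alpha_s).
\]
For $x\in W$, let $\pi:B\to B^x\oplus B^{xs}$ be the projection. The maps $b\otimes f\mapsto x(f)\pi(b)$ and $b\otimes f\mapsto xs(f)\pi(b)$ identify both $B'^{\,x}$ and $B'^{\,xs}$ with $\pi(B)$. With these identifications, the values of $b_1\otimes1+b_2\otimes\alpha_s$ at $x$ and at $xs$ are
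\begin{equation}\label{values}
\pi(b_1)+x(\alpha_s)\pi(b_2)\qquad\text{and}\qquad\pi(b_1)-x(\alpha_s)\pi(b_2).
\end{equation}

Let $\lambda$ be a local form without zeros on an interval, or a linear form without zeros on the whole Bruhat graph. We say that an edge $E:x\to y$ is \emph{marked at $x$} if $\lambda(E)<0$, and \emph{marked at $y$} if $\lambda(E)>0$. Let $A^\lambda_x$ be the set of labels of the edges marked at $x$.

Now fix $\mu\in\h$ that vanishes on no root. A total order on a finite subset of $W$ is \emph{admissible} if the marked end of each edge precedes the other end. Given an admissible order on the support of $B$, let $B_{[x]}\subset B^x$ be the set of values at $x$ of the elements of $B$ that vanish at all vertices after $x$. Part (a) of the next proposition is a version of Gobet's theorem on twisted filtrations \cite{go}.

\begin{pro}\label{linear}
\begin{description}
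\item[\rm(a)] For every admissible order, $B_{[x]}$ equals $K_B(x,A_x^\mu)$ and is free.
\item[\rm(b)] Suppose that the $s$-edge at $y$, with label $\alpha$, is marked at $y$. Put $A=A^\mu_{ys}$, so that $A^\mu_y=A\sqcup\{\alpha\}$. Then
\begin{equation}\label{scalar}
K_{B'}(y,A\cup\{\alpha\})=\alpha K_{B'}(ys,A),
\end{equation}
and the maps $B^y\to B^y\oplus B^{ys}\to B^{ys}$ induce an exact sequence
\begin{equation}\label{sequence}
0\to K_B(y,A\cup\{\alpha\})\to K_{B'}(ys,A)\to K_B(ys,A)\to0.
\end{equation}
\end{description}
\end{pro}

\begin{dem}
Write $K_x=K_B(x,A^\mu_x)$. Clearly $B_{[x]}\subset K_x$. After localization at a prime of height one, the graph is a disjoint union of vertices and single edges, and the inclusion becomes an equality. By (K1), we conclude that $B_{[x]}=K_x$ whenever $B_{[x]}$ is free.

Next we show that if (a) holds for one admissible order, then it holds for all. Any two admissible orders are connected by exchanges of consecutive vertices $x,z$ that are not joined by an edge. Say that $x$ comes first. Let $M\subset B^x\oplus B^z$ be the image of the elements of $B$ that vanish after $z$. Then $M\subset K_x\oplus K_z$. Moreover, $M$ contains $K_x$ and projects onto $K_z$. Hence $M=K_x\oplus K_z$, and the exchange changes neither $B_{[x]}$ nor $B_{[z]}$.

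Statement (a) is trivial for the bimodule $R$. Assuming it for $B$, we prove (b), and also (a) for $B'$. Choose $\eta\in V$ with $\eta(\alpha_s^\vee)=0$ and $\eta(\alpha_t^\vee)=1$ for $t\in S\setminus\{s\}$, and put $h(x)=\mu(x\eta)$. For $\tau\in\Phi^+$, the edge joining $x$ and $xs_\tau$ is marked at $x$ exactly when $\mu(x\tau)<0$, and
\[
h(xs_\tau)-h(x)=-\eta(\tau^\vee)\,\mu(x\tau).
\]
Thus $h$ is constant on $s$-edges, and on every other edge it is smaller at the marked end. So the support of $B'$ has an admissible order in which each pair $\{y,ys\}$ is consecutive.

Take such a pair, with $y$ first. Let $M\subset B^y\oplus B^{ys}$ be the image of the elements of $B$ that vanish after $ys$. There is an exact sequence
\[
0\to B_{[y]}\to M\to B_{[ys]}\to0,
\]
so $M$ is free. By (\ref{values}), the element $b_1\otimes1+b_2\otimes\alpha_s$ vanishes after $ys$ if and only if $b_1$ and $b_2$ do. Using (\ref{values}) again, we get $B'_{[ys]}=M$ and $B'_{[y]}=\alpha M$. Both are free, so the first two paragraphs give (a) for $B'$. The same formulas now give (b).
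\end{dem}

\subsection{Freeness for local forms}

\begin{teo}\label{free}
Let $x\le w$ and $\lambda\in L(x,w)$. Let $A_0$ be the set of labels of those edges of $[x,w]$ that start at $x$ and satisfy $\lambda(E)\le0$. Then $K_{B_w}(x,A_0)$ is free.
\end{teo}

\begin{dem}
The construction of $K_B(x,A_0)$ respects direct sums. So it suffices to prove the statement with $B_w$ replaced by the Bott-Samelson bimodule $B'$ of a reduced word for $w$. We use induction on $l(w)$, the case $w=e$ being trivial. Let $s$ be the last letter of the word, so that $B'=B\otimes_{R^s}R$ with $B$ a Bott-Samelson bimodule for $ws$.

Put $x_0=\min(x,xs)$ and $X=[x_0,w]$. By Lemma \ref{extension}(b), we may extend $\lambda$ to $X$. After subtracting a small positive multiple of $\rho$, we may assume that $\lambda$ has no zeros; this does not change $A_0$. Write $\{x,xs\}=\{y,ys\}$, where the $s$-edge is marked at $y$, and let $\alpha$ be its label. No other edge of $X$ ends at $y$ or at $ys$. By Lemma \ref{extension}(a),
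\[
A^\lambda_y=A\sqcup\{\alpha\},\qquad\text{where }A=A^\lambda_{ys}.
\]
The set $A_x^\lambda$ differs from $A_0$ at most by the label of an edge ending at $x$. By (K3), it is therefore enough to show that $K_{B'}(y,A\cup\{\alpha\})$ and $K_{B'}(ys,A)$ are free.

For the same reason, and by (K2), the inductive hypothesis shows that $K_B(y,A\cup\{\alpha\})$ and $K_B(ys,A)$ are free. Here we restrict $\lambda$ to $[y,ws]$ and to $[ys,ws]$; if a vertex is not below $ws$, its module is zero. Hence the theorem follows once we prove (\ref{scalar}) and the exactness of (\ref{sequence}) for the present set $A$.

Let $\p$ be a prime of height at most two. The edges at $x_0$ with label in $\p$ lie in a single dihedral coset. By Lemma \ref{basic}(b), there is $\mu\in\h$ that agrees with $\lambda$ on those of them that belong to $X$. If $\alpha\notin\p$, then $\alpha$ is not in the span of their labels, so we can also make $\mu$ agree with $\lambda$ on the $s$-edge. Perturb $\mu$ so that it vanishes on no root, keeping these finitely many signs. The $s$-edge is then marked at $y$ for $\mu$ as well. The set $A^\mu_{ys}\cap\p$ consists of:
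\begin{itemize}
\item the set $A\cap\p$;
\item labels of edges that start at $y$ and at $ys$ and end outside $[e,w]$;
\item finitely many labels of edges that end at $y$ and at $ys$.
\end{itemize}
Let $f$ be the product of the labels of the last kind. By (K2) and (K3), after localization at $\p$, each module in Proposition \ref{linear}(b) is $f$ times the corresponding module for $A$. So (\ref{scalar}) holds, and (\ref{sequence}) is defined and exact, after localization at $\p$.

By (K1), the primes of height one already show that (\ref{scalar}) holds globally, and that (\ref{sequence}) is defined and left exact. Its two outer terms are free and its middle term is reflexive. By Lemma \ref{depth}, it is exact.
\end{dem}

\section{Multiplicative monotonicity}\label{sec main}

In this section we prove the results stated in the introduction.

\begin{pro}\label{restriction}
Let $\lambda\in L(u,w)$ be nonnegative at $u$, and let $\F$ be the restriction of $\B_w$ to $I=I_\lambda$. Then, for each $x\in I$, the image of $\F^x$ in $\bigoplus_{E:x\to y,\ y\in I}\F^E$ is $\F^{\delta x}$.
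\end{pro}

\begin{dem}
Every element of $\F^x$ is the value of a global section of $\B_w$, so the image lies in $\F^{\delta x}$. Let $A_0$ be the set of labels of the edges from $x$ into $I$. We obtain an exact sequence
\[
0\to K_{B_w}(x,A_0)\to\F^x\to\F^{\delta x}.
\]
By Proposition \ref{signs}, these are exactly the edges of $[x,w]$ that start at $x$ and satisfy $\lambda(E)\le0$. So the kernel is free, by Theorem \ref{free}. The associated primes of $\F^{\delta x}$ have height one. By Lemma \ref{depth}, it remains to prove surjectivity after localization at a prime $\p$ of height at most two.

If $A_0\cap\p$ has at most one element, this holds because $\F^x$ surjects onto each edge module. Suppose that it has at least two. Let $C$ be the connected component of $x$ in the graph obtained from $[x,w]$ by keeping only the edges with label in $\p$. Then $C$ lies in a dihedral coset, and $\lambda$ vanishes on two of its edges at $x$. By Lemma \ref{basic}(b), $\lambda$ vanishes on all edges of $C$. Since $I$ is a lower set, Proposition \ref{signs} gives $C\subset I$.

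Let $m$ be a section of $\F_\p$ over $\{y\in I\mid y>x\}$. Restrict it to $C\setminus\{x\}$ and extend it by zero. The result is a section of $(\B_w)_\p$ over the upper set $\{y\in W\mid y>x\}$. By Theorem \ref{known}(a), it extends to $x$. The value at $x$ has the same image as $m$ in $\F^{\delta x}_\p$.
\end{dem}

\noindent\textit{Proof of Theorem \ref{main}:}
Keep the notation of Proposition \ref{restriction}. We claim that $\F$ is a direct sum of shifts of the sheaves $\B_y|_I$ with $y\in I$. We build the decomposition one vertex at a time, taking larger elements of $I$ first.

Suppose that it has been constructed on the vertices taken before $x$. It identifies $\F^{\delta x}$ with a direct sum of shifts of modules $\B_y^{\delta x}$, since $[x,y]\subset I$ for $y\in I$. By Proposition \ref{restriction}, the graded free module $\F^x$ surjects onto $\F^{\delta x}$. Hence it is the direct sum of a minimal free cover of $\F^{\delta x}$ and a free module that maps to zero. The first summand is the corresponding direct sum of shifts of the stalks $\B_y^x$. The second contributes shifts of $\B_x|_I$. This proves the claim.

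Let $\gamma_y$ be the graded multiplicity of $\B_y|_I$. All stalks of $\F$ lie in nonnegative degrees, so $\gamma_y\in\N[q]$. By Theorem \ref{known}(c),
\[
P_{x,w}=\sum_{y\in I}P_{x,y}\,\gamma_y\qquad\text{for all }x\in I.
\]
If $v$ is a maximal element of $I$, then taking $x=v$ gives $\gamma_v=P_{v,w}$, which has constant term $1$. Taking $x=u$ and $q=0$ gives $\sum_y\gamma_y(0)=1$. So $I$ has only one maximal element, and $I=[u,v]$. Finally,
\[
P_{u,w}-P_{u,v}P_{v,w}=\sum_{u\le y<v}P_{u,y}\,\gamma_y\in\N[q].
\]
\hfill$\square$

\medskip
To obtain the numerical criterion, we need to recognize a face from its top vertex.

\begin{lem}\label{top}
Let $u\le v\le w$. Suppose that $\lambda\in L(u,w)$ vanishes on $[u,v]$ and is positive on all edges of $[u,w]$ that start at $v$. Then $v$ is a face of $[u,w]$.
\end{lem}

\begin{dem}
It suffices to show that $\lambda$ is nonnegative at $u$. For then $I_\lambda=[u,v']$ with $v'\ge v$, and positivity at $v$ forces $v'=v$. We descend along a maximal chain of $[u,v]$. Let $x\to y$ be a cover in this chain, and suppose that $\lambda$ is nonnegative at $y$ but not at $x$.

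Take $\mu$ as in Lemma \ref{cover}(a) for this edge. Let $t>0$ be minimal such that $\lambda+t\mu$ is nonnegative at $x$. This form vanishes on $x\to y$ and on a second edge $x\to z$. By Proposition \ref{signs} and Theorem \ref{main}, applied to $[x,w]$, it vanishes on an interval $[x,v'']$ that contains both $y$ and $z$. Since $z\not\le y$, we have $v''>y$. This is impossible, because $\lambda+t\mu$ is positive on every edge that starts at $y$.
\end{dem}

\noindent\textit{Proof of Corollary \ref{criteria}:}
For (a), use the linear form of Lemma \ref{cover}(a).

For (b), the restriction map
\[
L(u,w)\to L(u,v)\oplus L(v,w)
\]
is injective by Lemma \ref{basic}(a). By Corollary \ref{dimension} and the hypothesis, it is bijective. Apply Lemma \ref{top} to the preimage of $(0,\rho)$.

For (c), choose $\varpi\in\h$ with $\varpi(\alpha_s)=0$ for $s\in J$ and $\varpi(\alpha_s)=1$ for $s\notin J$. The linear forms $\varpi$ and $u\varpi$ are nonnegative on $U(u)$. Cosets of $W_J$ are convex in the Bruhat order. Hence $I_\varpi=[u,w]\cap W_Ju$ and $I_{u\varpi}=[u,w]\cap uW_J$.
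\hfill$\square$

\medskip
We end with the necessary condition. Fix $u\le v\le w$. For each $z\in[u,w]$, the unitriangular system
\begin{equation}\label{relative}
P_{x,z}=\sum_{y\in[u,v]}P_{x,y}\,\gamma_y^z\qquad(x\in[u,v])
\end{equation}
determines polynomials $\gamma^z_y\in\Z[q]$.

\begin{pro}\label{necessary}
Consider the following conditions.
\begin{description}
\item[\rm(i)] $v$ is a face of $[u,w]$.
\item[\rm(ii)] $\gamma_y^z\in\N[q]$ for all $y\in[u,v]$ and all $z\in[u,w]$.
\item[\rm(iii)] For each $z\in[u,w]$, the set $[u,v]\cap[u,z]$ has a greatest element.
\end{description}
Then {\rm(i)} implies {\rm(ii)}, and {\rm(ii)} implies {\rm(iii)}. If $u=e$, or if $[u,w]$ is a lattice, the three conditions are equivalent.
\end{pro}

\begin{dem}
Suppose that $I_\lambda=[u,v]$ with $\lambda$ nonnegative at $u$. Applying Theorem \ref{main} to the restriction of $\lambda$ to $[u,z]$ gives (ii).

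Assume (ii), and put $q=0$ in (\ref{relative}). The equation for $x=u$ shows that exactly one $y$ has $\gamma^z_y(0)\ne0$. The remaining equations then say that $[u,v]\cap[u,z]=[u,y]$. This is (iii).

In a lattice interval every element is a face, by Corollary \ref{criteria}(b). Finally, let $u=e$ and assume (iii). Put $J=\{s\in S\mid s\le v\}$, so that $[e,v]\subset[e,w]\cap W_J$. If the inclusion is strict, take a minimal element $z$ of the difference. Then $l(z)\ge2$, so $z$ covers at least two elements, and all of them lie below $v$. This contradicts (iii). Hence the inclusion is an equality, and Corollary \ref{criteria}(c) gives (i).
\end{dem}

\begin{rem}
We do not claim that (i) is necessary for (ii) in general, and we do not know whether (iii) implies (ii). A positive answer would characterize the nonnegativity in (ii) by the Bruhat order alone.
\end{rem}

\end{document}
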